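\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\textbf{Global Dynamics of Arbitrarily Many Competing Species with Nonlocal Dispersal in a Shifting Environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which members of a community of $N$ competitors survive when their habitats shift at a speed $c>0$. The species share a dispersal operator, nonlocal or diffusive, compete through their total density, and have bounded niches of arbitrary shape along a sufficiently gentle temperature gradient. Under a nondegeneracy condition that holds for a dense set of growth rates, every bounded positive solution converges exponentially to one and the same forced traveling wave. An explicit succession rule gives the species present in this wave and their limiting ranges. It follows that, for niches of bounded curvature in a fixed temperature range, only $O(1/c)$ species survive, however many could keep pace on their own. It also follows that a species in a community need not have a critical speed: as $c$ increases, survival and extinction can alternate any number of times.
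\end{abstract}

\section{Introduction}

We study the following model of $N$ competitors whose habitats are displaced by climate change:
\begin{equation}\label{model}
\partial_tu_i=\cL u_i+u_i\,f_i\big(\e(ct-x),S\big),\qquad S=\sum_{j=1}^Nu_j,\qquad t>0,\ x\in\R .
\end{equation}
Here $u_i(t,x)$ is the density of species $i$, and
\[
\cL u=d(J*u-u)+Du_{xx},\qquad d,D\ge0,\quad d+D>0 .
\]
\emph{The kernel $J\geq0$ is continuous and even, has integral one, and vanishes outside $[-R,R]$.} Thus $D=0$ gives purely nonlocal dispersal and $d=0$ gives classical diffusion. The variable $z=\e(ct-x)$ represents temperature. It decreases with latitude $x$ at the rate $\e>0$, and its level sets move at the speed $c>0$. The total density $S$ measures the use of a common limiting factor, such as space or light. \emph{We assume throughout that each $f_i$ is bounded and Lipschitz continuous on $\R\times B$ for every bounded interval $B$, and that}
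\begin{equation}\label{F}
-\beta\le\partial_Sf_i\le-\alpha,\qquad f_i(z,0)\le-2\gamma_0\quad\text{for }|z|\ge Z,
\end{equation}
\emph{for some positive constants $\alpha,\beta,\gamma_0,Z$.} We write $K_i(z)$ for the unique zero of $f_i(z,\cdot)$. The bounded set $\{K_i>0\}$ is the niche of species $i$, and $K_i$ is its carrying capacity there. The basic example is $f_i=a_i(z)(K_i(z)-S)$. The niches need not be connected or ordered in any way.

The fate of a single species is well understood. Li, Wang and Zhao \cite{LWZ} considered
\[
u_t=d(J*u-u)+u(r(x-ct)-u)
\]
with $r$ nondecreasing and $r(-\infty)<0<r(\infty)$. They proved that a localized population persists when $c$ is below the spreading speed associated with $r(\infty)$ and dies out when $c$ is above it. They also constructed forced waves, whose uniqueness and stability were obtained in \cite{WZ}. For diffusion, see \cite{LBSF}, and for bounded niches, see \cite{BDNZ,Cov,DSZ}. In terms of
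\begin{equation}\label{ell}
G(p)=cp-Dp^2-d\Big(\int_\R J(s)e^{ps}\dd s-1\Big),\qquad \ell=\ell(c)=\max_{p\in\R}G(p),
\end{equation}
the persistence condition of \cite{LWZ} reads $r(\infty)>\ell(c)$. So $\ell(c)$ is the growth rate that a population needs in order to keep pace with the climate.

A real species, however, has to move into ground that others already occupy. Simulations of large communities show that competition can greatly increase the number of extinctions \cite{UTS}; see also \cite{NUVKL}. Rigorous results mostly concern two competitors \cite{PL,BDD,WWZ,DLL,WW}, or the existence of forced waves for three species \cite{GGS,GHW}. A recent survey is \cite{LWY}. Giletti and Guo \cite{GG} analyzed a strong and a weak competitor with half-line habitats, and pointed out that survival in bounded habitats is significantly harder to decide even for two species. For $N\ge3$ there is, in addition, no comparison principle. We know of no earlier result that identifies the survivors among arbitrarily many competitors along a shifting gradient.

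The closest antecedents of our approach come from river ecology. Lutscher, McCauley and Lewis \cite{LML} described, for two competitors, invasion waves that stall at an ``upstream invasion limit''. Lam, Lou and Lutscher \cite{LLL} located such limits rigorously for the steady state of one diffusing species, including the effect of migrants from upstream sources. The one-species form of the rule below goes back to their work. The same principle, that a front sits where convective instability becomes absolute, governs the slow parameter ramps of \cite{GKSV}.

Our main result, Theorem \ref{main}, gives the global dynamics of \eqref{model} for every $N$ and all small $\e$. Move along the temperature axis from cold to warm, starting with an empty habitat. The current resident $i$ keeps its place, even against better adapted competitors, until one of three events occurs:
\begin{itemize}
\item the invasion rate $f_j(z,K_i(z))$ of another species reaches $\ell(c)$;
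\item the exponentially small remnant of an earlier resident grows back;
\item $K_i$ falls to zero.
\end{itemize}
This defines a succession of residents. We assume that no two events coincide and that each is a strict crossing, which can always be arranged by an arbitrarily small change of the $f_i$. Then every bounded positive solution converges exponentially to a single forced wave, and the species that survive are exactly those that occur in the succession. We deduce a bound on the number of survivors that is independent of $N$ and sharp within a factor of two. For equally spaced niches, every $n$th species survives, with $n$ an explicit function of $c$.

Two observations replace the missing comparison principle. First, the sum of any group of species satisfies scalar differential inequalities. If the groups are chosen according to the local ranking of the $K_i$, information can be carried from cold to warm without any knowledge of what happens at warmer temperatures. Second, the difference of two solutions decays in a norm with an exponential weight, apart from an obstruction at each invasion point. We remove this obstruction by adding to the weight a multiple of the invader's own density. Both observations use the common dispersal operator and the single limiting factor. Some such restriction is to be expected, since for general Lotka--Volterra coefficients the success of an invasion can depend on the initial data \cite{GG}.

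Section \ref{pre} contains a maximum principle and the definition of the succession. In Section \ref{range} we locate the ranges of the species. Section \ref{wave} establishes the existence, uniqueness and global stability of the forced wave, and Section \ref{count} counts the survivors.

\section{Preliminaries}\label{pre}

We write $y=ct-x$, $z=\e y$ and $\cP=\partial_t-\cL$, and we regard functions of $y$ or $z$ as functions of $(t,x)$. The function $G$ is strictly concave, with $G(0)=0$, $G'(0)=c$ and $G(\pm\infty)=-\infty$. It attains its maximum $\ell>0$ at a single point $\lambda>0$. Let
\[
\Phi:(-\infty,\ell]\to(-\infty,\lambda]
\]
be the inverse of its increasing branch. Then $\Phi(g)$ has the sign of $g$. For $p\in\R$ and smooth $\psi$,
\begin{equation}\label{wkb}
\cP e^{py}=G(p)e^{py},\qquad \cP e^{\psi(z)/\e}=\big(G(\psi'(z))+O(\e)\big)e^{\psi(z)/\e},
\end{equation}
where the error is locally uniform in $z$.

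The \emph{collar} of an open interval $I$ is the set of $y\notin I$ with $\operatorname{dist}(y,I)\le R$. All differential inequalities are meant in the classical sense.

\begin{lemma}\label{mp}
Let $I$ be an open interval and $h$ a bounded function. For $t\ge T$, let $v$ be continuous, bounded above for $y\in I$, and nonpositive on the collar of $I$. Suppose that $\cP v\le hv$ wherever $y\in I$ and $v>0$. Then the following hold for $y\in I$ and $t\geq T$.
\begin{enumerate}
\item[(i)] If $v\le0$ at $t=T$, then $v\le0$.
\item[(ii)] If $\inf_Ie^{py}>0$ and $h\le G(p)-\gamma$, then $v\le Ce^{py-\gamma(t-T)}$, where $C$ is the supremum over $I$ of $v^+e^{-py}$ at $t=T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta=\varsigma e^{At}\cosh y$ with $\varsigma>0$ and $A$ so large that $\cP\Theta>h\Theta$. If $v<\Theta$ failed in case (i), there would be a first contact point, and it would have $t>T$ and $y\in I$. At that point $0\le\cP(v-\Theta)<hv-h\Theta=0$, which is absurd. Letting $\varsigma\to0$ gives (i). For (ii), apply (i) to $v-Ce^{py-\gamma(t-T)}$.
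\end{proof}

By a \emph{solution} we mean a solution of \eqref{model} with bounded, continuous, nonnegative initial data. Put $M=1+\max_i\sup K_i^+$. Since $\cP S\le0$ wherever $S\ge M-1$, standard theory shows that solutions are unique, global, bounded, nonnegative and classical for $t>0$, and that they depend continuously on their data in the supremum norm. A component that is not identically zero at $t=0$ is positive for $t>0$. When $D=0$, this follows from the series for $e^{t\cL}$ and $(J*J)(0)>0$.

\begin{lemma}\label{tail}
Fix $\nu>0$ with $G(\pm\nu)\ge-2\gamma_0$. For every solution there is $T$ such that
\[
S\le M,\qquad S\le M\big(e^{-\nu(|y|-Z/\e)}+e^{-2\gamma_0(t-T)}\big)\qquad\text{for }t\ge T,\ x\in\R .
\]
\end{lemma}

\begin{proof}
The function $v=S-M+\frac12$ satisfies $\cP v\le-\frac\alpha2v$ where it is positive. Lemma \ref{mp}(ii) with $p=0$ gives the first bound. For the second, apply the same lemma with $h=-2\gamma_0$ to $S-Me^{-\nu(\pm y-Z/\e)}$ on the half-line $\pm y>Z/\e$.
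\end{proof}

We now define the succession. The label $0$ stands for the empty habitat, and $K_0\equiv0$. The word ``species'' is reserved for the labels $1,\dots,N$.

\begin{definition}\label{succ}
The \emph{succession} at speed $c$ consists of \emph{switching points} $z_1<z_2<\cdots$ and \emph{residents} $i_0,i_1,\ldots\in\{0,\dots,N\}$. We set $z_0=-\infty$ and $i_0=0$. Put $S^*=K_{i_k}$ on $(z_k,z_{k+1}]$. The \emph{range} $\cR_j$ of species $j$ is the union of the intervals $(z_k,z_{k+1})$ with $i_k=j$. Let
\begin{equation}\label{gw}
g_j(z)=f_j(z,S^*(z)),\qquad w_j(z)=\int_{a}^z\Phi(g_j(s))\dd s,\quad\text{where } a=\sup\big(\cR_j\cap(-\infty,z)\big).
\end{equation}
If $j$ has not been a resident before $z$, then $a=-\infty$ and $w_j(z)=-\infty$.

The construction is recursive. Given $z_k$ and $i=i_k$, continue $S^*=K_i$ to the right up to the first point $b=z_{k+1}>z_k$ at which one of the following equalities holds.
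\begin{description}
\item[Invasion:] $g_j(b)=\ell$ for a species $j\ne i$. The next resident is $j$.
\item[Return:] $w_j(b)=0$ for a species $j\ne i$. The next resident is $j$.
\item[Collapse:] $K_i(b)=0$ with $i\neq0$. The next resident is $0$.
\end{description}
If there is no such point, then $z_{k+1}=\infty$ and the construction ends.

The point $b$ is \emph{regular} if exactly one of these equalities holds there (in particular, for at most one $j$), and if, in the respective cases,
\[
f_j(z,K_i(z))>\ell\ \text{ just after }b,\qquad g_j(b)>0,\qquad K_i(z)<0\ \text{ just after }b .
\]
The succession is \emph{regular} if it ends after finitely many switching points, all of them regular. The set of \emph{selected species} is then $\Sigma=\{j:\cR_j\ne\emptyset\}$.
\end{definition}

The construction can be continued past any regular point. Indeed, at an invasion or a return we have $K_j(b)>K_i(b)\ge0$, so $S^*$ jumps up and all invasion rates jump down. In all three cases an outgoing species $i$ has $g_i<0$, and hence $w_i<0$, just after $b$. For a regular succession the switching points lie in $(-Z,Z)$, $K_j>0$ on $\cR_j$, and
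\begin{equation}\label{prop}
g_j\le\ell\ \text{ with equality only at invasion points of }j,\qquad w_j<0\ \text{ outside }\ov{\cR_j}.
\end{equation}
One may think of $e^{w_j/\e}$ as the size of the remnant left by species $j$ after its displacement.

\begin{lemma}\label{dense}
Fix $c>0$. The succession can be made regular by a change of the $f_i$ that is arbitrarily small, uniformly on $\R\times[0,M]$, and that preserves the standing assumptions with slightly different constants.
\end{lemma}

\begin{proof}
Replace $f_i(z,S)$ by $f_i(z,S+K_i(z)-\widetilde K_i(z))$, where $\widetilde K_i$ is a Lipschitz approximation of $K_i$ that is piecewise affine on $[-Z,Z]$. We may thus assume that the graphs of $K_0,\dots,K_N$ meet at only finitely many points of $[-Z,Z]$, and that $K_1,\dots,K_N$ change sign at their zeros. The remaining changes multiply some $f_j$ by a Lipschitz function of $z$ close to $1$, so they do not alter the $K_i$. Between two consecutive meeting points, each regular switch installs a resident with a larger $K$. The number of regular switches is therefore bounded independently of these changes.

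Let $b=z_{k+1}$ be the first irregular point. A collapse alone would be regular, so $g_j(b)=\ell$ or $w_j(b)=0$ for some $j\neq i_k$. In the first case, take $b'<b$ close to $b$ and modify $f_j$ near $b'$ so that $g_j$ first reaches $\ell$ at $b'$ and crosses it strictly. If the modification has sufficiently small support, $w_j$ stays negative on $(z_k,b']$. In the second case, $g_j$ has a constant sign just before $b$, and this sign is positive because $w_j<0$ there. Raising $g_j$ slightly on a compact interval just before $b$ produces a regular return before $b$. In either case we gain one regular switching point and keep all the earlier ones. Hence finitely many changes suffice.
\end{proof}

In Sections \ref{range} and \ref{wave} the succession is assumed to be regular. A solution is called \emph{admissible} if $u_j(0,\cdot)\not\equiv0$ for every $j\in\Sigma$. In particular, every positive solution is admissible.

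\section{Persistence and range limits}\label{range}

Fix a sequence $\e=\e_n\to0$ and, for each $n$, an admissible solution. We omit the index $n$. A statement holds \emph{eventually} if, for each sufficiently large $n$, it holds for all $t$ beyond some time $T_n$. For a sequence $v$ of functions of $(t,x)$, define
\[
\ov v(b)=\inf\big\{k:\ \text{for some }\eta>0,\text{ eventually }v\le k\text{ on }\{|z-b|\le\eta\}\big\},
\]
\[
\un v=-\ov{(-v)},\qquad \widehat v=\ov{\e\log v^+}.
\]
These are the half-relaxed limits of Barles and Perthame \cite{BP}, with $t\to\infty$ taken first. The logarithmic scale is that of the geometric optics method \cite{ES}. The functions $\ov v$ and $\widehat v$ are upper semicontinuous, and $\un v$ is lower semicontinuous. If $g$ is continuous and $\ov v<g$ on a compact set, then eventually $v\le g$ on that set. If $\widehat v(b)<0$, then $\ov v\le0$ near $b$. Below, ``bounded'' means eventually bounded by a constant independent of $n$.

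We begin with two scalar estimates.

\begin{lemma}\label{upper}
Let $v$ and $h$ be bounded. Suppose that eventually $\cP v\le hv$ wherever $z\in[a,b]$ and $v>0$, and that $\ov h<\ell$ on $[a,b]$. Then there is $\lambda'>\lambda$ such that
\[
\widehat v(z)\le\max\Big\{\widehat v(a)+\int_a^z\Phi(\ov h),\ \ \widehat v(b)+\lambda'(z-b)\Big\}\qquad\text{for }a<z<b .
\]
\end{lemma}

\begin{proof}
Choose $\lambda'>\lambda$ with $G(\lambda')>\max_{[a,b]}\ov h$. Take real numbers $A>\widehat v(a)$ and $B>\widehat v(b)$, and a smooth function $p$ with $\Phi(\ov h)<p<\lambda$ on $[a,b]$. For small $\gamma>0$, the continuous function $g=\min\{G(p),G(\lambda')\}-\gamma$ exceeds $\ov h$ on $[a,b]$. Put
\[
\phi=\exp\frac{A+\int_a^zp}{\e}+\exp\frac{B+\lambda'(z-b)}{\e}.
\]
By \eqref{wkb}, $\cP\phi\ge g\phi$ on $[a,b]$ for small $\e$. Eventually $h\le g$ there, and $v\le\phi$ on the collar of $(a/\e,b/\e)$. Since $g\le G(\lambda)-\gamma$, Lemma \ref{mp}(ii) applied to $v-\phi$ shows that eventually $v\le2\phi$ on $[a,b]$. Now let $A\downarrow\widehat v(a)$, $B\downarrow\widehat v(b)$ and $p\downarrow\Phi(\ov h)$. The last limit is possible because $\Phi(\ov h)$ is bounded and upper semicontinuous.
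\end{proof}

The next lemma gives two ways for a population to become established. It may grow fast enough to keep pace, or it may be supplied from colder temperatures. Part (i) uses a variant of Weinberger's compactly supported subsolution \cite{W}, which is also the main tool in \cite{LWZ}.

\begin{lemma}\label{lower}
Let $q$ be bounded, and suppose that eventually $v>0$ and $\cP v\ge(q-\beta v)v$. Then $\un v(b)>0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\un q(b)>\ell$.
\item[(ii)] $\un q(b)>0$, and there is $a<b$ such that $\un v(a)>0$ and
\[
\int_s^b\Phi(\min\{\un q,\ell\})>0\qquad\text{for all }s\in[a,b).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\gamma,\eta>0$ such that eventually $q\ge\ell+3\gamma$ for $|z-b|\le2\eta$. Since $G'(\lambda)=0$, every $C^2$ function $\xi(y)$ satisfies
\[
e^{-\lambda y}(\cP-\ell)(e^{\lambda y}\xi)=-D\xi''-d\int_\R J(s)e^{\lambda s}\big[\xi(y+s)-\xi(y)-s\xi'(y)\big]\dd s .
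\]
Take $\xi=(1-y^2/Y^2)_+^3$, which is convex on each half-line $\pm y\ge Y/\sqrt5$. For large $Y$, the right side is nonpositive when $|y|\ge Y/2$. It is $O(Y^{-2})$ when $|y|\le Y/2$, where $\xi\ge(3/4)^3$. We can thus fix $Y$ and a multiple $\phi_0$ of $e^{\lambda y}\xi$ with $\max\phi_0=1$ and $\cP\phi_0\le(\ell+\gamma)\phi_0$.

Fix a large $n$ and then a large $T$. For $|\e y_0-b|\le\eta$ put $\phi=\vartheta(t)\phi_0(y-y_0)$, where $\vartheta'=\vartheta(\gamma-\beta\vartheta)$. Take $\vartheta(T)\in(0,\gamma/\beta)$ so small that $\phi\le v$ at $t=T$ for all these $y_0$. We have $\cP\phi\le(\ell+2\gamma)\phi$. Where $\phi>v$ we also have $\beta v\le\gamma$ and $|z-b|\le 2\eta$, so $\cP v\ge(\ell+2\gamma)v$. Lemma \ref{mp}(i) gives $v\ge\phi$. Hence $\un v(b)\ge\gamma/\beta$.

(ii) The function $\pi=\Phi(\min\{\un q,\ell\})$ is bounded and lower semicontinuous. It is positive on $[b-\eta,b+\eta]$ for some $\eta\in(0,b-a)$. Approximating it from below, we find a smooth $p<\pi$ on $[a,b+\eta]$ such that $p>0$ on $[b-\eta,b+\eta]$ and $\int_s^bp>0$ for $s\in[a,b-\eta]$. There is then $\kappa>0$ such that, for all $b'$ in a small neighborhood of $b$, the function $\psi(z)=-\int_z^{b'}p$ satisfies
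\[
\psi\le0\ \text{ on }[a,b'],\qquad\psi(a)\le-\kappa .
\]
Choose $\gamma>0$ with $G(p)+2\gamma<\min\{\un q,\ell\}$ on $[a,b+\eta]$, and set
\[
g=G(p)+\gamma,\qquad \phi=\frac\gamma\beta\Big(e^{\psi(z)/\e}-e^{\lambda(z-b')/\e}\Big).
\]
The following hold eventually, uniformly in $b'$. By \eqref{wkb}, $\cP\phi\le g\phi$ on $[a,b']$. At points of this interval where $\phi>v$, we have $\beta v\le\gamma$ and hence $\cP v\ge gv$. On the right part of the collar of $(a/\e,b'/\e)$, $\phi\le0$ because $p<\lambda$. On the left part, $\phi$ is exponentially small, so $\phi\le v$. Since $g\le\ell-\gamma$, Lemma \ref{mp}(ii) shows that $(\phi-v)^+\to0$ on $[a,b']$ as $t\to\infty$, uniformly in $b'$. At $z=b'-\e$ we have
\[
\phi\ge\frac\gamma\beta\big(e^{-\max p}-e^{-\lambda}\big)>0 .
\]
As $b'$ ranges over a neighborhood of $b$, this proves $\un v(b)>0$.
\end{proof}

We now apply these estimates to groups of species. For a nonempty set $A$ of species, put $V=\sum_{j\in A}u_j$ and $W=S-V$. Since the dispersal operator is the same for all species,
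\begin{equation}\label{group}
\Big(\min_{j\in A}f_j(z,W)-\beta V\Big)V\le V\min_{j\in A}f_j(z,S)\le\cP V\le V\max_{j\in A}f_j(z,S).
\end{equation}

\begin{lemma}\label{local}
At every point $b\in\R$ the following hold.
\begin{enumerate}
\item[(i)] $\ov V\le(\max_AK_j-\un W)^+$.
\item[(ii)] If $\un V>0$, then $\un V\ge\min_AK_j-\ov W$.
\item[(iii)] Suppose that $\un V>0$ and that each species $k\notin A$ satisfies $\ov u_k=0$ or $K_k<\min_AK_j$. Then $\ov W=0$ and $\min_AK_j\le\un V\le\ov V\le\max_AK_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\rho$ exceed the right side. There is $\gamma>0$ such that, eventually and near $b$, $V>\rho$ implies $\max_Af_j(z,S)\le-\gamma$. So $v=V-\rho$ satisfies $\cP v\le-\gamma v$ where it is positive. Lemma \ref{upper}, on a small interval around $b$, gives $\widehat v(b)<0$. Thus $\ov V(b)\le\rho$.

(ii) Let $0<\rho<\min_AK_j(b)-\ov W(b)$. There are $\gamma,\sigma>0$ such that, eventually and near $b$, we have $V\ge\sigma$, and $V<\rho$ implies $\min_Af_j(z,S)\ge\gamma$. So $v=\rho-V$ satisfies $\cP v\le-\gamma\sigma\le-(\gamma\sigma/\rho)v$ where it is positive. As before, $\un V(b)\ge\rho$.

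(iii) Suppose that $A'=\{k\notin A:\ov u_k(b)>0\}$ is nonempty. The sum over $A'$ has upper limit $\ov W>0$ at $b$. Applying (i) to $A'$ and (ii) to $A$, we get
\[
\ov W\le\max_{A'}K_k-\un V\le\max_{A'}K_k-\min_AK_j+\ov W<\ov W,
\]
a contradiction. Hence $\ov W=0$, and the rest follows from (i) and (ii).
\end{proof}

We can now prove that every admissible solution follows the succession.

\begin{theorem}\label{profile}
The following statements hold.
\begin{enumerate}
\item[(i)] $\un S\ge S^*$ on $\R$.
\item[(ii)] For every species $j$, $\un u_j=\ov u_j=K_j$ on $\cR_j$, and $\widehat u_j<0$ outside $\ov{\cR_j}$.
\item[(iii)] If $b$ is an invasion point of $j$, then $\widehat u_j(z)<\lambda(z-b)$ for all $z\ne b$ close to $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} We first show that
\begin{equation}\label{absent}
\text{if }\un S\ge S^*\text{ on }(-\infty,b]\text{ and }b\notin\ov{\cR_j},\text{ then }\widehat u_j(b)<0 .
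\end{equation}
By \eqref{prop}, there is a finite $a<b$ with $g_j<\ell$ on $[a,b]$ and $\int_a^b\Phi(g_j)<0$. The growth rate $h=f_j(z,S)$ satisfies $\ov h\le g_j$ on $[a,b]$. By upper semicontinuity, $\ov h<\ell$ on $[a,b+\eta]$ for some $\eta>0$. Since $\widehat u_j\le0$ everywhere, Lemma \ref{upper} on this interval gives
\[
\widehat u_j(b)\le\max\Big\{\int_a^b\Phi(g_j),\,-\lambda\eta\Big\}<0 .
\]

Call a point $z$ \emph{good} if $\un S(z)\ge S^*(z)$ and, unless $z$ is a switching point, $\un u_j(z)=\ov u_j(z)=K_j(z)\mathbf 1_{\cR_j}(z)$ for all $j$. By Lemma \ref{tail}, all $z<-Z$ are good. Suppose that some point is not good, and let $b$ be the infimum of such points. Let $i$ be the resident just before $b$, so that $S^*(b)=K_i(b)$.

\emph{Step 2.} We claim that $\un S(b)\ge K_i(b)$. We may assume $K_i(b)>0$. Let
\[
A=\{j:K_j(b)\ge K_i(b)\},\qquad q=\min_{j\in A}f_j(z,W).
\]
Either $W=0$ or Lemma \ref{local}(i) applies to the complement of $A$. In both cases $\ov W(b)<K_i(b)$. Hence $\un q>0$ near $b$. For $a<b$ close to $b$, the point $a$ is good, so $\un V(a)\ge K_i(a)>0$. By \eqref{group} and Lemma \ref{lower}(ii), $\un V(b)>0$. Lemma \ref{local}(iii) now gives $\un V(b)\ge K_i(b)$, which proves the claim.

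By \eqref{absent}, every species $k$ with $b\notin\ov{\cR_k}$ has $\ov u_k=0$ near $b$. Only the residents on the two sides of $b$ remain to be considered.

\emph{Step 3.} We show that all points of some interval $[b,b+\eta)$ are good.

Suppose that $b$ is not a switching point. If $i=0$, there is nothing left to prove. Otherwise $\un u_i(b)=\un S(b)>0$, so $\un u_i>0$ near $b$, and Lemma \ref{local}(iii) with $A=\{i\}$ gives the result.

Suppose that $b$ is a collapse. Then Lemma \ref{local}(i) gives $\ov u_i\le K_i^+=0$ just after $b$.

Suppose that $b$ is an invasion or a return of species $j$. Put $q=f_j(z,S-u_j)$. By Step 2 and Lemma \ref{local}(i), $\ov{S-u_j}\le K_i$ near $b$. Therefore
\[
\un q(z)\ge f_j(z,K_i(z))>0\qquad\text{near }b .
\]
Let $b'>b$ be close to $b$. For an invasion, $\un q(b')>\ell$, so $\un u_j(b')>0$ by Lemma \ref{lower}(i).

For a return, let $a$ be the right endpoint of the previous component of $\cR_j$, and take $a'<a$ in that component. All points before $b$ are good. So $\un u_j(a')>0$, $\un q=f_j(\cdot,0)>0$ on $[a',a)$, and $\un q=g_j$ on $(a,b)$ except at finitely many points. Since $w_j(b)=0$, for every $s\in[a',b]$ we have
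\[
\int_s^b\Phi(\min\{\un q,\ell\})\ge-w_j(\max\{s,a\})\ge0 .
\]
The integrand is positive on $[b,b']$. Lemma \ref{lower}(ii) on $[a',b']$ thus gives $\un u_j(b')>0$ in this case as well.

In both cases $K_j(b')>K_i(b')$, and Lemma \ref{local}(iii) with $A=\{j\}$ shows that $b'$ is good.

This contradicts the definition of $b$. So every point is good. Together with \eqref{absent}, this proves (i) and (ii).

\emph{Step 4.} Statement (iii) is clear for $z>b$. By regularity, $w_j(b)<0$. So there is a finite $a<b$ such that $g_j<\ell$ on $[a,b)$ and $\int_a^z\Phi(g_j)<\lambda(z-b)$ for all $z\le b$ close to $b$. For such $z$ and for $z<b'<b$, Lemma \ref{upper} gives
\begin{equation}\label{steep}
\widehat u_j(z)\le\max\Big\{\int_a^z\Phi(g_j),\ \widehat u_j(b')+\lambda'(z-b')\Big\},\qquad\lambda'=\lambda'(b')>\lambda .
\end{equation}
Using $\widehat u_j(b')\le0$ and letting $b'\uparrow b$, we obtain $\widehat u_j(z)\le\lambda(z-b)$ for all $z<b$ close to $b$. Inserting this bound for $\widehat u_j(b')$ in \eqref{steep}, with $b'$ fixed, gives the strict inequality.
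\end{proof}

\section{Forced traveling waves}\label{wave}

A \emph{forced wave} is a solution of the form $U(ct-x)$. We obtain one by showing that any two admissible solutions approach each other, and then comparing a solution with its own time shifts.

Let $u$ and $\widetilde u$ be two sequences of admissible solutions as in Section \ref{range}. For $s\ge0$, the function $\widetilde u^s(t,x)=\widetilde u(t+s,x+cs)$ is again a solution. This shift leaves $z$ unchanged, so every eventual bound for $\widetilde u$ in terms of $z$ holds for $\widetilde u^s$ uniformly in $s\geq0$. All statements below are uniform in $s$ in this sense.

By \eqref{F}, the difference $v=\widetilde u^s-u$ satisfies
\begin{equation}\label{diff}
\cP v_j=h_jv_j-m_j\sum_{k=1}^Nv_k,\qquad h_j=f_j(z,S),\quad \alpha\widetilde u_j^s\le m_j\le\beta\widetilde u_j^s,
\end{equation}
where $S$ is the total density of $u$. For a vector function $\Psi$, define
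\[
\cM_j[\Psi]=(\cP-h_j)\Psi_j+m_j\Big(\Psi_j-\sum_{k\ne j}\Psi_k\Big).
\]
We seek a positive $\Psi$, independent of $s$, for which every $\cM_j[\Psi]$ is positive. Weights comparable to $e^{\lambda y}$ work wherever $g_j<\ell$. The next lemma supplies the correction needed at an invasion point.

\begin{lemma}\label{bump}
Let $b$ be an invasion point of species $j$. There are $\eta>0$ and, for each $n$, a vector function $\Psi^b$ with the following properties. It vanishes for $|z-b|\ge1$, its size is at most a constant depending on $n$, and eventually $\Psi^b\ge0$ and
\[
\cM_k[\Psi^b]\ge-\e e^{\lambda y}\ \text{ for all $k$ and }z,\qquad \cM_j[\Psi^b]\ge\e^{-1}e^{\lambda y}\ \text{ for }|z-b|\le\eta .
\]
\end{lemma}

\begin{proof}
Let $i$ be the outgoing resident. If $i=0$, all statements about the component $i$ are to be omitted.

\emph{Step 1: constants.} Theorem \ref{profile} and Lemma \ref{local}(i) give $K_i(b)\le\un S(b)\le\ov S(b)\le K_j(b)$. For densities in this interval,
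\[
f_j(b,\cdot)-f_i(b,\cdot)\ge\alpha\big(K_j(b)-K_i(b)\big)>0 .
\]
Choose $\rho\in(0,\frac14)$ so small that $I=\{|z-b|\le4\rho\}$ contains no other switching point, Theorem \ref{profile}(iii) holds on $I$, and, for some $k_0>0$, we have $K_j>k_0$ on $I$ and eventually $h_j-h_i\ge k_0$ on $I$. By Theorem \ref{profile} and upper semicontinuity, there is $\kappa>0$ such that eventually
\begin{gather}
m_k\le e^{-4\kappa/\e}\ \ (k\ne i,j),\qquad u_j\le e^{(\lambda(z-b)+\kappa)/\e}\qquad\text{on }I,\label{b1}\\
u_j\le e^{(\lambda(z-b)-3\kappa)/\e}\qquad\text{for }\rho\le|z-b|\le4\rho .\label{b2}
\end{gather}
Let $C_0>0$ bound all $|f_k|$ on $\R\times[0,M]$. Choose $\mu>0$, $\eta\in(0,\rho)$ and $\tau\in(0,1)$ such that
\[
G(\mu)\le-C_0-1,\qquad(\lambda+2\mu)\eta\le\kappa,\qquad(1-\tau)k_0-\tau\beta M\ge k_0/2 .
\]
Eventually $u_j\geq k_0$ and $m_j\ge\alpha k_0$ on $[b+\eta,b+4\rho]$.

\emph{Step 2: a local supersolution.} Let $\chi_0$ be a smooth positive function that equals $e^{\mu y}$ for $y\le R$ and is constant for large $y$. For a small constant $\sigma>0$, independent of $n$, with $4\sigma\sup\chi_0\le k_0$, put
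\[
\chi=\chi_0\big(y-(b+\eta)/\e\big),\qquad Y=u_j-\sigma\chi .
\]
On $\{z<b+\eta\}$ we eventually have $\cP(4\sigma\chi-u_j)\le-C_0(4\sigma\chi-u_j)$, and $4\sigma\chi-u_j\le0$ on the collar. By Lemma \ref{mp}(ii), $(4\sigma\chi-u_j)^+$ tends to zero uniformly on this half-line as $t\to\infty$. For each $n$, $\chi$ has a positive minimum on $I$. Hence, eventually,
\begin{equation}\label{Y}
\sigma\chi\le u_j/2\le Y\le u_j\qquad\text{on }I .
\end{equation}
Since $(\cP-h_j)u_j=0$, the function $Q=(\cP-h_j)Y$ satisfies
\[
Q\ge\sigma\chi\ \text{ for }z\le b+\eta,\qquad Q\ge-C\sigma\ \text{ for }z\ge b+\eta,
\]
where $C$ is independent of $\sigma$ and $n$. Let $X_j=Y$, $X_i=(1-\tau)Y$, and $X_k=0$ otherwise. Eventually, on $I$,
\begin{align*}
\cM_j[X]&\ge Q+\tau m_jY,\\
\cM_i[X]&=(1-\tau)\big(Q+(h_j-h_i)Y\big)-\tau m_iY\ge(1-\tau)Q+k_0Y/2,\\
\cM_k[X]&\ge-2m_ku_j\qquad(k\ne i,j).
\end{align*}
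On $[b+\eta,b+4\rho]$ we have $Y\ge k_0/2$ and $m_j\ge\alpha k_0$. We may therefore fix $\sigma$ so small that $\cM_j[X]\ge0$ and $\cM_i[X]\ge0$ on all of $I$. Moreover,
\begin{equation}\label{gain}
\cM_j[X]\ge\sigma e^{-2\mu\eta/\e}\qquad\text{for }|z-b|\le\eta .
\end{equation}

\emph{Step 3: truncation.} Let $\zeta(z)\in[0,1]$ be smooth, equal to $1$ for $|z-b|\le2\rho$ and to $0$ for $|z-b|\ge3\rho$. Set
\[
\Psi^b=B\zeta X,\qquad B=e^{(\lambda b+2\kappa)/\e}.
\]
The commutator $\cP(\zeta Y)-\zeta\cP Y$ equals
\[
(c\e\zeta'-D\e^2\zeta'')Y+2D\e\zeta'\,\partial_xY-d\int_\R J(r)\big[\zeta(z+\e r)-\zeta(z)\big]Y(t,x-r)\dd r .
\]
It vanishes unless $2\rho-\e R\le|z-b|\le3\rho+\e R$. By \eqref{b2} and \eqref{Y}, it is $O(e^{(\lambda(z-b)-3\kappa)/\e})$. When $D>0$, this also uses $|\chi_0'|\le C\chi_0$ and the interior parabolic estimate
\[
|\partial_xu_j(t,x)|\le C\sup\big\{u_j(t',x'):t-1\le t'\le t,\ |x'-x|\le R+1\big\}.
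\]
Thus $\cM_k[\Psi^b]=B\zeta\cM_k[X]+O(e^{\lambda y-\kappa/\e})$ for every $k$. For $k=i,j$ the first term is nonnegative. For the other $k$ it is at least $-2e^{\lambda y-\kappa/\e}$, by \eqref{b1}. Finally, \eqref{gain} and the choice of $\eta$ give $B\cM_j[X]\ge\sigma e^{\lambda y+\kappa/\e}$ for $|z-b|\le\eta$. The lemma follows.
\end{proof}

\begin{lemma}\label{super}
For each sufficiently large $n$ there are positive constants $T,C,\gamma$ and a vector function $\Psi$, all independent of $s$, such that
\[
C^{-1}\le\Psi_j\le C(1+e^{\lambda y}),\qquad\cM_j[\Psi]\ge\gamma\Psi_j
\]
for all $j$, all $t\ge T$ and all $x\in\R$.
\end{lemma}

\begin{proof}
Let $E_j$ be the union of the intervals $\{|z-b|<\eta\}$ of Lemma \ref{bump} over the invasion points $b$ of $j$. By Theorem \ref{profile}(i) and \eqref{prop}, $\ov{h_j}\le g_j<\ell$ outside $E_j$. Also $h_j<0$ for $|z|\ge Z$. So there is $\gamma_1>0$ such that eventually $h_j\le\ell-4\gamma_1$ outside $E_j$, for every $j$.

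Fix $\theta\in(0,1)$ with $N\beta M\theta\le\gamma_1$. No point belongs to three of the compact sets $\ov{\cR_j}$. We can therefore choose smooth functions $\omega_j:\R\to[\theta,1]$, equal to $1$ near $\ov{\cR_j}$ and to $\theta$ outside a compact set, such that at most two of them exceed $\theta$ at any point. Put $\Psi^0_j=\omega_j(z)e^{\lambda y}$. Then $\cP\Psi_j^0=(\ell+O(\e))\Psi_j^0$ uniformly on $\R$.

We claim that eventually
\[
m_j\Big(\omega_j-\sum_{k\ne j}\omega_k\Big)\ge-\gamma_1\omega_j .
\]
Where $\omega_j=1$, the bracket is at least $-N\theta$ and $m_j\le\beta M$. Where $\omega_j<1$, Theorem \ref{profile}(ii) and Lemma \ref{tail} give eventually $m_j\le\gamma_1\theta/N$. This proves the claim. It follows that eventually
\[
\cM_j[\Psi^0]\ge(\ell-h_j-2\gamma_1)\Psi^0_j .
\]
The right side is at least $2\gamma_1\theta e^{\lambda y}$ outside $E_j$. On $E_j$ it is at least $-C_1e^{\lambda y}$, with $C_1$ independent of $n$. Let $\Psi^1=\Psi^0+\sum_b\Psi^b$, where the sum runs over all invasion points. By Lemma \ref{bump}, eventually
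\[
\cM_j[\Psi^1]\ge\gamma_1\theta e^{\lambda y}\qquad\text{on }\R .
\]

For the constant vector $\mathbf 1$ we have $\cM_j[\mathbf 1]=-h_j+(2-N)m_j$. This is bounded, and by Lemma \ref{tail} it is eventually at least $\gamma_0$ for $z\le-Z-1$. For fixed large $n$ and sufficiently small $\varsigma>0$, the function $\Psi=\Psi^1+\varsigma\mathbf 1$ therefore satisfies
\[
\cM_j[\Psi]\ge\tfrac12\gamma_1\theta e^{\lambda y}+\varsigma\gamma_0
\]
for large $t$. Since $\varsigma\le\Psi_j\le C(1+e^{\lambda y})$, the proof is complete.
\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{main}
Let $N\ge1$ and $c>0$. Suppose that the succession is regular, with selected species $\Sigma$ and ranges $\cR_j$. There is $\e_0>0$, independent of the initial data, such that the following hold for $0<\e<\e_0$.
\begin{enumerate}
\item[(i)] System \eqref{model} has exactly one bounded nonnegative forced wave $U^\e(ct-x)$ with $U_j^\e\not\equiv0$ for all $j\in\Sigma$. It satisfies $U^\e(\pm\infty)=0$ and
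\[
U^\e_j>0\ \text{ for }j\in\Sigma,\qquad U^\e_j\equiv0\ \text{ for }j\notin\Sigma .
\]
\item[(ii)] For every solution with $u_j(0,\cdot)\not\equiv0$ for all $j\in\Sigma$, there are $C,\gamma>0$ such that
\[
\sup_{x\in\R}|u(t,x)-U^\e(ct-x)|\le Ce^{-\gamma t}\qquad\text{for }t\ge0 .
\]
\item[(iii)] As $\e\to0$, $U_j^\e(z/\e)\to K_j(z)\mathbf 1_{\cR_j}(z)$ uniformly outside any neighborhood of the switching points.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that there is $\e_0>0$ such that, for $\e<\e_0$, any two admissible solutions satisfy
\begin{equation}\label{contract}
\sup_{s\ge0}\ \sup_{x\in\R}|\widetilde u(t+s,x+cs)-u(t,x)|\le C'e^{-\gamma't}
\end{equation}
for some $C',\gamma'>0$. Otherwise there are $\e_n\to0$ and pairs of admissible solutions for which no such bound holds. Apply Lemma \ref{super} to these sequences, and fix a large $n$. For $\varsigma>0$ put
\[
\Theta_j=C_2e^{-\gamma t}\Psi_j+\varsigma e^{At}\cosh y .
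\]
Choose $C_2$ and $A$, independently of $s$ and $\varsigma$, so that $|v_j|<\Theta_j$ at $t=T$ and $\cM_j[\Theta]>0$ for $t\ge T$. If the inequalities $|v_j|<\Theta_j$ ever failed, there would be a first contact point, where $\pm v_j=\Theta_j$ for some $j$ and $|v_k|\le\Theta_k$ for all $k$. At that point \eqref{diff} gives
\[
0\le\cP(\pm v_j-\Theta_j)\le-\cM_j[\Theta]<0,
\]
which is impossible. Letting $\varsigma\to0$, we obtain $|v_j|\le CC_2e^{-\gamma t}(1+e^{\lambda y})$. We use this bound for $y\le\gamma t/(2\lambda)$, and Lemma \ref{tail} for both solutions when $y\ge\gamma t/(2\lambda)$. This yields \eqref{contract}, a contradiction. The claim is proved.

Let $\e<\e_0$. Taking $\widetilde u=u$ in \eqref{contract} shows that $u(t,ct-y)$ is uniformly Cauchy as $t\to\infty$. It converges exponentially to a bounded continuous function $U^\e(y)$. The solutions $u(t+s,x+cs)$ converge uniformly to $U^\e(ct-x)$ as $s\to\infty$, so $U^\e(ct-x)$ is a solution by continuous dependence. By \eqref{contract} for general $\widetilde u$, the limit is the same for all admissible solutions. This proves (ii).

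Theorem \ref{profile} applies to every sequence $\e_n\to0$. Together with Lemma \ref{tail}, it gives (iii) and $U^\e(\pm\infty)=0$. After decreasing $\e_0$, we conclude that for $j\in\Sigma$ the component $U_j^\e$ is nonzero, and hence positive. There is an admissible solution whose components outside $\Sigma$ vanish identically. Its limit is also $U^\e$, so $U_j^\e\equiv0$ for $j\notin\Sigma$. Finally, any forced wave with nonzero components in $\Sigma$ is an admissible solution, and by (ii) it equals $U^\e$.
\end{proof}

The number $\e_0$ depends on $c$, $\cL$ and the $f_i$, and the rate $\gamma$ may depend on $\e$. We make no claim about irregular successions.

\section{The number of surviving species}\label{count}

By Theorem \ref{main}, questions about survival reduce to questions about the succession. We first bound the size of $\Sigma$ independently of $N$.

\begin{theorem}\label{bound}
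Suppose that all niches lie in an interval of length $L$, and that $K_j(z)+\Lambda z^2/2$ is convex for every $j$, where $\Lambda>0$. If the succession is regular, then
\[
|\Sigma|\le\beta L\sqrt{\frac{2\Lambda}{\alpha\,\ell(c)}} .
\]
\end{theorem}

\begin{proof}
Let the interval be $[0,L]$, and put $E=\max_{0\le j\le N}K_j$. Both $E$ and $S^*$ vanish outside $(0,L)$. Since $g_j\le\ell$, \eqref{F} gives $S^*\ge E-\ell/\alpha$. Let $\tau>0$. At almost every $z$, with resident $i$, convexity gives
\[
E(z-\tau)\ge K_i(z-\tau)\ge K_i(z)-\tau K_i'(z)-\frac{\Lambda\tau^2}2\ge E(z)-\frac\ell\alpha-\tau(S^*)'(z)-\frac{\Lambda\tau^2}2 .
\]
Moreover, $\int_0^L[E(z-\tau)-E(z)]\dd z\le0$. The sum of the jumps of $S^*$ is therefore
\[
-\int_0^L(S^*)'(z)\dd z\le L\Big(\frac{\ell}{\alpha\tau}+\frac{\Lambda\tau}2\Big).
\]
The best choice of $\tau$ gives $L\sqrt{2\Lambda\ell/\alpha}$. All jumps are nonnegative. Each selected species first enters by an invasion, where \eqref{F} shows that the jump is at least $\ell/\beta$. The bound follows.
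\end{proof}

As $c\to0$, we have $\ell(c)\sim c^2/(4D_*)$ with $D_*=D+\frac d2\int J(s)s^2\dd s$. So the bound is of order $1/c$. Our last result solves the case of equally spaced niches.

\begin{theorem}\label{example}
Let $0<\Delta\le\frac14$ and
\[
f_j(z,S)=\max\{1-(z-j\Delta)^2,\,-1\}-S,\qquad j=1,\dots,N .
\]
For all but finitely many speeds $c$ with $\ell(c)\le\frac14$, the succession is regular and there is an integer $n\ge1$ with
\[
n(n-1)\Delta^2<\ell(c)<n(n+1)\Delta^2 .
\]
For these speeds, a species $j<N$ is selected if and only if $n$ divides $j-1$.
\end{theorem}

\begin{proof}
Since $\ell$ is strictly increasing in $c$, the integer $n$ exists for all but finitely many of these speeds. The first event is the invasion of species $1$ at $z=\Delta-\sqrt{1-\ell}$. While $i\geq1$ is the resident, $s=z-i\Delta$ lies in $(-1,1)$, and
\[
g_{i+k}=\max\{k\Delta(2s-k\Delta),\,-1-K_i\}.
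\]
The second entry is negative. For $k<0$ the first entry decreases in $s$, so these species cannot invade. By induction, earlier residents keep a negative invasion rate, so they cannot return. For $k\ge1$, $g_{i+k}$ crosses $\ell$ strictly at
\[
s_k=\frac12\Big(k\Delta+\frac{\ell}{k\Delta}\Big).
\]
The difference $s_{k+1}-s_k$ has the sign of $k(k+1)\Delta^2-\ell$. Hence $s_k$ decreases up to $k=n$ and increases afterwards. From $(n-1)\Delta<\sqrt\ell\le\frac12$ we get $s_n<(n+1)\Delta<1$.

Thus, if $i+n\le N$, the next event is a regular invasion by $i+n$. If $i<N<i+n$, it is an invasion by $N$ when $s_{N-i}<1$, and a collapse when $s_{N-i}>1$. Equality holds for only finitely many speeds. If $i=N$, the next event is a collapse. After the collapse every $K_j$ is nonincreasing, so there is no further event.
\end{proof}

In this example each species would survive on its own for small $\e$, since $\max K_j=1>\ell(c)$. All $N$ species also survive together when $\ell(c)<2\Delta^2$. For fixed $c$, however, the distance $n\Delta$ between surviving niches tends to $\sqrt{\ell(c)}$ as $\Delta\to0$. A long gradient of length $L$ then retains about $L/\sqrt{\ell(c)}$ species, while Theorem \ref{bound} allows $2L/\sqrt{\ell(c)}$. That bound is therefore sharp within a factor of two.

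The single threshold found for one species in \cite{LWZ} has no counterpart here. Take $j=2^k+1<N$, and take $\Delta$ so small that $n$ assumes every value from $1$ to $2^k$. Species $j$ is selected for $n=1,2,4,\dots,2^k$ and for none of the intermediate values. Applying Theorem \ref{main} to one speed for each $n$, we find that for small $\e$ it alternates between survival and extinction as often as we wish. Its fate can also depend on species arbitrarily far away. If $n\ge2$, removing species $1$ from the community replaces the class $j\equiv1\pmod n$ by the class $j\equiv2\pmod n$, so every former survivor other than possibly $N$ is lost.

\end{document}
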